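\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Col}{Col}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
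\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}

\begin{document}

\title{On Euler systems and maximal minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a totally real field and $p$ an odd prime unramified in $K$. Burns and Sano constructed an Euler system of rank $[K:\QQ]$ for $\ZZ_p(1)$ whose twists recover the zeta values of $K$ at $2,4,6,\dots$ and which controls Fitting ideals of Selmer groups and class groups. We give a short proof of their theorem in which the system is read off from the maximal minors of a matrix. The proof needs no determinant functors, no functional equation for Euler systems and no theory of Kolyvagin or Stark systems. It also gives an explicit formula for the higher Fitting ideals.
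\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and results}

Euler systems of higher rank are expected to link special values of $L$-functions to the Galois structure of Selmer groups. For the natural candidates, such as Rubin--Stark elements, even integrality is in general conjectural. Burns and Sano \cite[Th.~5.2]{BS} obtained the following unconditional example, and the purpose of this article is to give a simpler proof of their result.

\begin{introtheorem}[Theorem \ref{main}]\label{th1}
Suppose that the odd prime $p$ is unramified in the totally real field $K$. Then $\ZZ_p(1)$ has an Euler system $c$ of rank $[K:\QQ]$ over $K$ with the following properties.
\begin{itemize}
\item[(i)] For each even $j>0$, the $j$-th cyclotomic twist of $c$ is, up to sign, the generalized Stark element attached to the zeta value of $K$ at $j$.
\item[(ii)] The image of each component $c_F$ is the $[K:\QQ]$-th Fitting ideal of the Selmer module of $\GG_m$ over $F$.
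\item[(iii)] The Kolyvagin derivative of $c$ determines the higher Fitting ideals of suitable character components of class groups.
\end{itemize}
\end{introtheorem}

The proof in \cite{BS} has three layers. A case of the local Tamagawa number conjecture is proved and compared with the global period maps at $j$ and $1-j$. A functional equation for vertical determinantal systems then carries the Deligne--Ribet $p$-adic $L$-function to the Kummer dual side, compatibly over all abelian extensions. Finally, the norm relations and claims (ii) and (iii) are taken from the theory of basic Euler systems and Stark systems in \cite{sbA}. Atsuta \cite{atsuta} follows a similar strategy, with deeper equivariant inputs, to interpolate equivariant $L$-values; he does not treat higher Fitting ideals.

We keep the classical inputs of \cite{BS}: Wiles's theorem, the Coleman map and the explicit reciprocity law (see Theorem \ref{inputs}). Beyond these we use standard Galois cohomology and three observations on matrices.

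First, over a finite extension of the cyclotomic tower, the cohomology of $\ZZ_p(1)$ is computed by a matrix with a distinguished row for each ramified place $v\nmid p$. Over a subfield in which $v$ is unramified, this row is a multiple of the Euler factor at $v$. Dividing these factors out and taking maximal minors gives an Euler system satisfying (ii). The norm relations just say that a determinant is linear in each row.

Second, claim (i) concerns the cyclotomic tower alone, and a count of lengths shows that it holds after multiplying by a unit. Since (i) and (ii) are closed conditions, compactness completes the construction. We never have to compare the choices made for different towers.

Third, claim (iii) is a consequence of claim (ii). Taking a Kolyvagin derivative amounts to bordering a matrix, and Chebotarev's theorem lets us prescribe the border. This gives the following formula, in which $\kappa_\fn$ is the derivative class at a finite set $\fn$ of auxiliary primes.

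\begin{introtheorem}[Theorem \ref{fitt}]\label{th2}
For any Euler system with property (ii), the modules in (iii) satisfy
\[
\Fitt^i\bigl((\Cl_F/p^n)_\chi\bigr)=\sum_{|\fn|\le i}\im(\kappa_\fn)\qquad(i\ge0).
\]
\end{introtheorem}

Several ingredients come from earlier work. Maximal minors are used to produce elements of exterior biduals in \cite{bks1} and \cite{sbA}, and Lemma \ref{cramer} is well known (see \cite[Prop.~2.1]{SK} for a general form). Sakamoto \cite{sakamoto} works over cyclotomic towers and uses characteristic ideals and Wiles's theorem to construct a higher rank Euler system, under further hypotheses and without property (i). The twist by the discriminant and the final calculation in \S\ref{pf interp} follow \cite[\S2]{BS}. Rows with entries in augmentation ideals of decomposition groups, and their relation to reciprocity and Bockstein maps, occur in \cite[\S5]{bks1} and \cite{sbA}. The ideas of extracting higher Fitting ideals from initial ones over auxiliary fields, and of isolating minors by a choice of primes, go back to Kurihara \cite{kur03,kur12}; see also \cite{ohshita} and, for minus components, \cite{sum}. For principal coefficient rings, a formula like that of Theorem \ref{th2} is part of the general theory in \cite{bss}. Our contribution is the construction by row division and compactness, and the direct passage from (ii) to (iii). We do not reprove the general functional equation of \cite{BS}, as Theorem \ref{th1} turns out not to need it.

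The matrices are introduced in \S\ref{sec minors}. We treat the cyclotomic tower in \S\ref{sec col}, construct $c$ in \S\ref{sec es} and prove Theorem \ref{th2} in \S\ref{sec kol}.

\subsection{Notation and conventions}

\subsubsection{}
For a module $X$ over a commutative ring $R$, put $X^*:=\Hom_R(X,R)$ and $\bigcap^r_RX:=(\bigwedge^r_R(X^*))^*$. An element $x$ of $\bigcap^r_RX$ is a map to $R$, so $\im(x)$ is an ideal. A $d\times m$ matrix $\psi$ is viewed as a map $R^m\to R^d$, and its rows as linear forms. Its minors of size $k$ generate an ideal $I_k(\psi)$, equal to $R$ for $k\le0$, and $\Fitt^i_R(\coker\psi)=I_{d-i}(\psi)$.

If $G$ is a finite abelian group, $A$ is $\ZZ_p$ or $\ZZ/p^n$, and $X$ is an $A[G]$-module, then
\begin{equation}\label{dual}
\Hom_A(X,A)\xrightarrow{\sim}\Hom_{A[G]}(X,A[G]);\quad \ell\mapsto\Bigl(x\mapsto\sum_{g\in G}\ell(gx)g^{-1}\Bigr).
\end{equation}
This map is $G$-equivariant for the action $(g\ell)(x)=\ell(gx)$. It shows that $(\ZZ/p^n)[G]$ and its direct factors are self-injective.

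\subsubsection{}
Throughout, $K$ is a totally real field of degree $r$ and discriminant $D_K$, and $p$ is an odd prime not dividing $D_K$. The set $S$ consists of the infinite and $p$-adic places of $K$, and $\zeta_{K,S}$ is the Dedekind zeta function with the Euler factors above $p$ removed. Put $K_p:=K\otimes_\QQ\QQ_p$. We fix an isomorphism $\CC\simeq\CC_p$ and the basis $(e^{2\pi\sqrt{-1}/p^n})_n$ of $\ZZ_p(1)$.

Let $K^{(n)}:=K(\mu_{p^n})^+$ and $K_\infty:=\bigcup_nK^{(n)}$. Fix a totally real abelian extension $\cK/K$ containing $K_\infty$, and let $\Omega(\cK)$ be the set of its finite subextensions. The letter $F$ denotes an intermediate field of $\cK/K$ with $[FK_\infty:K_\infty]<\infty$. Put
\[
\cG_F:=\Gal(F/K),\qquad\Lambda_F:=\ZZ_p[[\cG_F]],\qquad\Lambda:=\Lambda_{K_\infty},
\]
and let $S(F)$ be the union of $S$ and the places ramified in $F/K$. The set $S(F)$ is finite, and $\Lambda_F$ is a finite product of complete noetherian local rings. The cyclotomic character identifies $\cG_{K_\infty}$ with $\ZZ_p^\times/\{\pm1\}$, and gives a ring homomorphism $\cyc^j:\Lambda\to\ZZ_p$ for each even $j$.

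\subsubsection{}
A superscript $\#$ means that each Galois element acts through its inverse. For a finitely generated $\Lambda_F$-module $X$ and a finite set of places $\Sigma\supset S(F)$, put
\[
C_\Sigma(X):=\mathrm{R}\Gamma(\cO_{K,\Sigma},X^\#(1)),
\]
with the $\Lambda_F$-action coming from $X$. For $F\in\Omega(\cK)$, Shapiro's lemma identifies the cohomology of $C_\Sigma(\Lambda_F)$ with $H^i(\cO_{F,\Sigma},\ZZ_p(1))$, and projections of group rings induce corestriction.

\section{Maximal minors and Galois cohomology}\label{sec minors}

In this section we collect the linear algebra and cohomology that are needed.

\subsection{Cramer's rule}

Let $\psi$ be a $d\times(d+r)$ matrix over $R$ with rows $\psi_1,\dots,\psi_d$. Regard the elements of $\bigwedge^r_RR^{d+r}$ as alternating forms in $r$ rows, and define one such element by
\[
\delta(\psi)(f_1,\dots,f_r):=\det(f_1,\dots,f_r,\psi_1,\dots,\psi_d).
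\]
Up to sign, its coordinates are the maximal minors of $\psi$. It is linear in each row of $\psi$, commutes with change of rings, and belongs to
\[
W(\psi):=\bigl\{x\in{\textstyle\bigwedge}^r_RR^{d+r}: x(\psi_k,-,\dots,-)=0\text{ for all }k\bigr\}.
\]

\begin{lemma}\label{cramer}\
\begin{itemize}
\item[(i)] If $R$ is a field or a discrete valuation ring, then $W(\psi)=\bigwedge^r_R\ker\psi$ and $R\cdot\delta(\psi)=\Fitt^0_R(\coker\psi)\cdot\bigwedge^r_R\ker\psi$.
\item[(ii)] If $R=\ZZ_p[G]$ with $G$ finite abelian, then $W(\psi)=\bigcap^r_R\ker\psi$, and the image of any element of this module is generated by its coordinates. In particular, $\im(\delta(\psi))=\Fitt^0_R(\coker\psi)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), change bases so that $\psi_k=a_ke_k^*$. Then $\ker\psi$ is spanned by $e_{d+1},\dots,e_{d+r}$ and the $e_k$ with $a_k=0$, and $\delta(\psi)=\pm a_1\cdots a_d\,e_{d+1}\wedge\dots\wedge e_{d+r}$. Both claims follow.

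In (ii), the bidual consists of the elements of $\QQ_p\otimes\bigwedge^r_R\ker\psi$ whose values on $\bigwedge^r_R(\ker\psi)^*$ lie in $R$. This space is $\QQ_p\otimes W(\psi)$ by (i), since $\QQ_p[G]$ is a product of fields. As $\ker\psi$ is a $\ZZ_p$-direct summand of $R^{d+r}$, every linear form on it extends to $R^{d+r}$, by \eqref{dual}. So the values of an element span the same $R$-module as its coordinates.
\end{proof}

\subsection{Presentations}

Let $R$ be a quotient ring of $\Lambda_F$. The complex $C_\Sigma(R)$ is perfect, and $R'\otimes^{\mathrm L}_RC_\Sigma(R)\simeq C_\Sigma(R')$ for every quotient $R'$ of $R$ \cite[Prop.~1.6.5]{FK}.

Write $[\psi]$ for the complex of free modules, in degrees one and two, with differential $\psi$. We say that $\psi$ \emph{represents} $C_\Sigma(R)$ if a quasi-isomorphism $[\psi]\to C_\Sigma(R)$ is given. The image of $\psi$ over $R'$ then represents $C_\Sigma(R')$. The induced maps $X\otimes_R[\psi]\to C_\Sigma(X)$ are natural in $X$, so $\psi$ can be used to compute corestriction, twisting and connecting maps.

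\begin{lemma}\label{present}
The complex $C_\Sigma(R)$ is represented by a $d\times(d+r)$ matrix for some $d$. If $R$ is local and $R'$ is a non-zero quotient, then any matrix representing $C_\Sigma(R')$ lifts to one representing $C_\Sigma(R)$.
\end{lemma}

\begin{proof}
Since identity blocks can be added to equalize sizes, we may assume that $R$ is local, with residue field $k$. The terms of a minimal free complex for $C_\Sigma(R)$ have ranks $h^i:=\dim_kH^i(C_\Sigma(k))$. Every complex conjugation acts on $k^\#(1)$ as $-1$, and $p$ is odd. Hence $h^i=0$ for $i\ne1,2$, and Tate's Euler characteristic formula gives $h^1-h^2=r$.

The reduction of this complex to $R'$ is still minimal. By uniqueness of minimal complexes, any matrix representing $C_\Sigma(R')$ arises from that reduction by adding an identity block and changing bases. Both operations lift to $R$.
\end{proof}

For a finite place $v$, let $J_v\subset\Lambda_F$ be the ideal generated by the $g-1$ with $g$ in the decomposition group of $v$. For $v\in\Sigma$, local duality gives a map
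\[
\inv_v:H^2(C_\Sigma(X))\to H^2(K_v,X^\#(1))\simeq X/J_vX.
\]
We also use the localization triangle of \'etale cohomology (cf.~\cite[Ch.~II]{milne})
\begin{equation}\label{gysin}
C_{S(F)}(R)\to C_\Sigma(R)\to\bigoplus_{v\in\Sigma\setminus S(F)}\bigl[R\xrightarrow{1-\Fr_v^{-1}}R\bigr]\to,
\end{equation}
whose third term is in degrees one and two. The first arrow is inflation. With suitable signs, the second induces the valuation maps on $H^1$ and the maps $\inv_v$ on $H^2$.

\section{Coleman maps and generalized Stark elements}\label{sec col}

In this section $\psi$ is any matrix representing $C_S(\Lambda)$, and $j$ is a positive even integer. We show that a unit multiple of $\delta(\psi)$ interpolates the zeta values.

\subsection{The interpolation property}

Put $H^i:=H^i(C_S(\Lambda))$. The map $\cyc^j$ induces twisting maps $u\mapsto u(j)$ from the global and local cohomology of $\Lambda^\#(1)$ to that of $\QQ_p(1-j)$. By Lemma \ref{cramer}, applying $\cyc^j$ to coordinates gives a continuous map
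\begin{equation}\label{twist}
\cyc^j:\varprojlim_n{\bigcap}^rH^1(\cO_{K^{(n)},S},\ZZ_p(1))=W(\psi)\to{\bigwedge}^r_{\QQ_p}H^1(\cO_{K,S},\QQ_p(1-j)).
\end{equation}
It is semilinear and sends $u_1\wedge\dots\wedge u_r$ to $u_1(j)\wedge\dots\wedge u_r(j)$. These properties characterize it, because $W(\psi)$ and $\bigwedge^r_\Lambda H^1$ agree after localization at the height one prime $\ker\cyc^j$. In particular it does not depend on $\psi$.

Let $\exp_j^*:H^1(K_p,\QQ_p(1-j))\to K_p$ be the transpose of the Bloch--Kato exponential of $\QQ_p(j)$ under local duality and the trace form. Since $K$ is totally real and $j$ is even, it induces an isomorphism $H^1(\cO_{K,S},\QQ_p(1-j))\simeq K_p$ \cite[\S2.2.4]{bks2}. We use the same symbol for a map and its exterior powers. Let $\bx$ be a generator of $\bigwedge^r_\ZZ\cO_K$. The \emph{generalized Stark element} is the element $\eta_{K,S}(j)$ of $\CC_p\otimes\bigwedge^r_{\QQ_p}H^1(\cO_{K,S},\QQ_p(1-j))$ given, up to sign, by
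\begin{equation}\label{eta}
\exp_j^*(\eta_{K,S}(j))=\pm\frac{\zeta_{K,S}(j)}{(2\pi)^{jr}\sqrt{D_K}}\,\bx.
\end{equation}

\begin{remark}
This is the definition of \cite[\S2]{bks2} and \cite[\S3.2]{BS}, written out in the present case. That definition asks that $\exp_j^*(\eta_{K,S}(j))$ pair to $\zeta_{K,S}(j)$ with the exterior product of the Betti basis $\{(2\pi\sqrt{-1})^je_k\}_k$ of $\RR\otimes K=\RR^r$. This product is $\pm(2\pi)^{jr}D_K^{-1/2}\bx$, and $\bx$ pairs with itself to $D_K$. Some conventions rescale the Betti basis by $2$. This multiplies all the $\eta_{K,S}(j)$ by one $p$-adic unit and affects none of our results.
\end{remark}

\begin{proposition}\label{interp}
There is a unit $\varepsilon\in\Lambda^\times$ such that $\cyc^j(\varepsilon\delta(\psi))=\pm\eta_{K,S}(j)$ for all even $j>0$.
\end{proposition}

\subsection{The classical inputs}

Let $\fX$ be the Galois group of the maximal abelian pro-$p$ extension of $K_\infty$ unramified outside $p$. Let $\cU$ be the inverse limit, under norms, of the principal units of $K^{(n)}\otimes_\QQ\QQ_p$. Write $\gamma$ for a topological generator of $\cG_{K_\infty}$ and $\varphi$ for the Frobenius automorphism of $K_p$.

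\begin{theorem}\label{inputs}\
\begin{itemize}
\item[(i)] {\rm(Deligne--Ribet \cite{DR}, Wiles \cite[Th.~1.3 and 1.4]{wiles})} There is an element $\cL$ of $(\gamma-1)^{-1}\Lambda$ with $\cyc^j(\cL)=\zeta_{K,S}(1-j)$ for all even $j>0$. The $\Lambda$-module $\fX$ is finitely generated and torsion, and $\Lambda\cL=\mathrm{char}_\Lambda(\fX)\,\mathrm{char}_\Lambda(\ZZ_p)^{-1}$.
\item[(ii)] {\rm(Coleman \cite{coleman}; see \cite[(4.7)]{BK})} The Coleman map $\Col:\cU\to\cO_K\otimes_\ZZ\Lambda$ is an isomorphism of $\Lambda$-modules.
\item[(iii)] {\rm(Bloch--Kato \cite[Th.~2.1 and Claim 4.8]{BK})} For $u\in\cU$ one has, with a sign independent of $u$,
\[
\exp_j^*(u(j))=\pm\frac1{(j-1)!}\,(1-p^{-j}\varphi^{-1})(1-p^{j-1}\varphi)^{-1}\cyc^j(\Col(u)).
\]
\end{itemize}
\end{theorem}

Claim (ii) comes from Coleman's exact sequence over $K(\mu_{p^\infty})$ on taking coinvariants under complex conjugation. This kills its outer terms, which are sums of copies of $\ZZ_p(1)$. Claim (iii) is stated in \cite{BK} in transposed form, as a formula for the pairing of $u$ with $\exp(x)$ for $x\in K_p$; the transpose of $\varphi$ is $\varphi^{-1}$.

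\subsection{The proof of Proposition \ref{interp}}\label{pf interp}

Put $H^1_p:=H^1(K_p,\Lambda^\#(1))$ and let $s$ be the number of $p$-adic places of $K$. These places are totally ramified in $K_\infty$, so Kummer theory and Poitou--Tate duality give exact sequences
\begin{gather*}
0\to\cU\to H^1_p\to\ZZ_p^s\to0,\\
H^1\to H^1_p\to\fX\to H^2\to\ZZ_p^s\to\ZZ_p\to0.
\end{gather*}
Thus $H^2=\coker\psi$ is torsion, and $H^1=\ker\psi$ is torsion-free of rank $r$. The module $H^1_p$ also has rank $r$. The map $H^1\to H^1_p$ has torsion cokernel and is therefore injective.

Over the total quotient ring of $\Lambda$, the modules $H^1$ and $\cU$ now span the same space, so we can write $\Col(\delta(\psi))=\theta\bx$ with $\theta$ in that ring. Let $\fp$ be a height one prime of $\Lambda$, and write $l$ for the length of the localization at $\fp$. Lemma \ref{cramer}(i), the two sequences and Theorem \ref{inputs}(i) and (ii) give
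\[
\ord_\fp(\theta)=l(H^2)+l(H^1_p/H^1)-l(H^1_p/\cU)=l(\fX)-l(\ZZ_p)=\ord_\fp(\cL).
\]
Since $\Lambda$ is a product of factorial domains, $\theta$ is a unit multiple of $\cL$. Let $\sigma\in\cG_{K_\infty}$ correspond to $D_K\in\ZZ_p^\times$. Define $\varepsilon\in\Lambda^\times$ by
\[
\varepsilon\theta=2^{-r}\sigma^{-1}\cL,
\]
and put $z:=\varepsilon\delta(\psi)$.

Fix $j$. Localization at $\ker\cyc^j$ kills $\ZZ_p^s$ and makes $H^1$ free of rank $r$. Hence $\lambda z=u_1\wedge\dots\wedge u_r$ for some $u_k\in H^1\cap\cU$ and some $\lambda\in\Lambda$ with $\cyc^j(\lambda)\ne0$. Apply Theorem \ref{inputs}(iii) to the $u_k$, take the exterior product and cancel $\cyc^j(\lambda)$. The normal basis theorem gives $\det(1-t\varphi^{\pm1}\mid K_v)=1-t^{[K_v:\QQ_p]}$, so we obtain
\[
\exp_j^*(\cyc^j(z))=\pm\frac{\zeta_{K,S}(1-j)}{2^r\,(j-1)!^r\,D_K^j}\prod_{v\mid p}\frac{1-\mathrm Nv^{-j}}{1-\mathrm Nv^{j-1}}\cdot\bx.
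\]
This is the right hand side of \eqref{eta}, because the functional equation of $\zeta_K$ reads
\[
\frac{\zeta_K(1-j)}{2^r\,(j-1)!^r\,D_K^j}=\pm\frac{\zeta_K(j)}{(2\pi)^{jr}\sqrt{D_K}}.
\]
The proposition follows.\qed

\section{Construction of the Euler system}\label{sec es}

In this section we state Theorem \ref{th1} precisely and construct the system $c$.

\subsection{The statement}

An \emph{Euler system of rank $r$} for $(\ZZ_p(1),\cK)$ is a family of elements $c_F\in\bigcap^r_{\Lambda_F}H^1(\cO_{F,S(F)},\ZZ_p(1))$, indexed by $F\in\Omega(\cK)$, such that for $F\subset F'$ one has
\begin{equation}\label{norm}
\mathrm{Cor}_{F'/F}(c_{F'})=\prod_{v\in S(F')\setminus S(F)}(1-\Fr_v^{-1})\cdot c_F
\end{equation}
in $\QQ_p\otimes\bigwedge^r_{\Lambda_F}H^1(\cO_{F,S(F')},\ZZ_p(1))$.

Let $F\in\Omega(\cK)$. The Selmer module $\cS_{S(F)}(\GG_{m/F})$ of \cite[\S2.1]{bks1} is the cokernel of
\[
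\prod_w\ZZ\to\Hom(F^\times,\ZZ);\quad(n_w)_w\mapsto\sum_wn_w\ord_w,
\]
where $w$ runs over the places of $F$ not above $S(F)$. It is finitely generated and carries the contragredient action of $\cG_F$. A subscript $p$ denotes its tensor product with $\ZZ_p$.

Write $\cG_F=\cH_F\times\cP_F$, with $\cP_F$ the Sylow $p$-subgroup. For a character $\chi:\cH_F\to\overline{\QQ}_p^\times$, put $O_\chi:=\ZZ_p[\im\chi]$ and $X_\chi:=O_\chi\otimes_{\ZZ_p[\cH_F]}X$. Let $\Cl_F$ be the class group of $F$. Let $K(1)$ and $K(v)$ be the maximal $p$-extensions of $K$ in the Hilbert class field and in the ray class field modulo $v$.

\begin{theorem}\label{main}
There is an Euler system $c$ of rank $r$ for $(\ZZ_p(1),\cK)$ such that the following hold.
\begin{itemize}
\item[(i)] For every even $j>0$, the map \eqref{twist} takes $(c_{K^{(n)}})_n$ to $\pm\eta_{K,S}(j)$.
\item[(ii)] For every $F\in\Omega(\cK)$,
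\[
\im(c_F)=\Fitt^0_{\Lambda_F}\bigl(H^2(\cO_{F,S(F)},\ZZ_p(1))\bigr)=\Fitt^r_{\Lambda_F}\bigl(\cS_{S(F)}(\GG_{m/F})_p^\#\bigr).
\]
\item[(iii)] Let $F\in\Omega(\cK)$ contain $K(1)$, and let $n\ge1$. Let $\chi$ be non-trivial on the decomposition group in $\cH_F$ of each finite place in $S(F)$. Suppose that $K(v)\subset\cK$ whenever $v$ splits completely in $F(\mu_{p^n},(\cO_K^\times)^{1/p^n})$. Then all the Fitting ideals of $(\Cl_F/p^n)_\chi$ are determined by the $r$-th Kolyvagin derivative of $c$, as described in Theorem \ref{fitt} and Remark \ref{integral}.
\end{itemize}
\end{theorem}

\subsection{The proof of Theorem \ref{main}}

In \S\ref{sec kol} we show that (ii) implies (iii). Here we construct a system satisfying (i) and (ii).

\subsubsection{Dividing rows}
Fix a finite extension $L$ of $K_\infty$ in $\cK$. Put $\Sigma:=S(L)$ and $V:=\Sigma\setminus S$, and let $\psi$ represent $C_\Sigma(\Lambda_L)$. By Poitou--Tate duality the sequence
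\[
\coker\psi\xrightarrow{(\inv_v)}\bigoplus_{v\in\Sigma,\ v\nmid\infty}\Lambda_L/J_v\to\ZZ_p\to0
\]
is exact, where the second map is the sum of the augmentations. A $p$-adic summand already maps onto $\ZZ_p$, so $\coker\psi$ maps onto $\bigoplus_{v\in V}\Lambda_L/J_v$.

Lift this surjection to a map $\pi:\Lambda_L^d\to\Lambda_L^V$. Add an identity block to $\psi$, and let $\pi$ send the new basis vectors to generators of $\bigoplus_{v\in V}J_v$. Then $\pi$ is still a lift, and it is surjective. Its kernel is projective of constant rank, hence free. After a change of basis we may therefore index some of the coordinates of $\Lambda_L^d$ by $V$ in such a way that \emph{$\inv_v$ is the $v$-th coordinate modulo $J_v$}.

In particular the row $\psi_v$ has entries in $J_v$. Let $\phi_v\in\cG_L$ be a Frobenius lift. The ideal $J_v$ is generated by $1-\phi_v^{-1}$ and the elements $g-1$ with $g$ in the inertia group. So there is a row $\alpha_v$ over $\Lambda_L$ such that
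\begin{equation}\label{row}
\psi_v=(1-\Fr_v^{-1})\,\alpha_v\quad\text{over }\Lambda_F,\text{ for all }F\subset L\text{ with }v\notin S(F).
\end{equation}
For $F\subset L$, define a matrix $\psi^F$ over $\Lambda_F$ as follows: \emph{replace the row $\psi_v$ of $\psi$ by $\alpha_v$ for each $v\in\Sigma\setminus S(F)$, and project to $\Lambda_F$}. Multiplying these rows by the Euler factors recovers $\psi$, so there is a map of complexes $\iota_F:[\psi^F]\to\Lambda_F\otimes[\psi]$ that is the identity in degree one and a diagonal matrix in degree two.

\begin{lemma}\label{divide}
The matrix $\psi^F$ represents $C_{S(F)}(\Lambda_F)$, in such a way that $\iota_F$ corresponds to inflation.
\end{lemma}

\begin{proof}
Since $S(F)=S(FK_\infty)$, base change reduces us to the case $F\supset K_\infty$. Let $v\in\Sigma\setminus S(F)$. Some power of $\Fr_v$ is a non-trivial element of an open subgroup $\Gamma\simeq\ZZ_p$ of $\cG_F$, and $\Lambda_F$ is free over the domain $\ZZ_p[[\Gamma]]$. Hence $1-\Fr_v^{-1}$ is not a zero-divisor.

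The third term of \eqref{gysin} is thus the module $Z:=\bigoplus_v\Lambda_F/(1-\Fr_v^{-1})$, placed in degree two. A morphism from $\Lambda_F\otimes[\psi]$ to $Z[-2]$ is determined by its effect on $H^2$. So the second arrow of \eqref{gysin} is the map of complexes that takes $v$-th coordinates in degree two. This map is surjective, and $\iota_F$ is an isomorphism onto its kernel.
\end{proof}

\subsubsection{Norm relations and Fitting ideals}
Let $F\subset F'$ be finite subextensions of $L/K$. By Lemmas \ref{divide} and \ref{cramer}(ii), the element $\delta(\psi^F)$ lies in $\bigcap^r_{\Lambda_F}H^1(\cO_{F,S(F)},\ZZ_p(1))$ and satisfies the first equality in (ii).

Corestriction is induced by the projection $\Lambda_{F'}^{d+r}\to\Lambda_F^{d+r}$. By \eqref{row}, the projection of $\psi^{F'}$ is $\psi^F$ with its $v$-th row multiplied by $1-\Fr_v^{-1}$ for each $v\in S(F')\setminus S(F)$. Since $\delta$ is linear in each row, the elements $\delta(\psi^F)$ satisfy \eqref{norm}.

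For the second equality in (ii), note that $F^\times/\{\pm1\}$ is a free abelian group. It follows from the definition that, for each $k\ge1$, the group $\cS_{S(F)}(\GG_{m/F})/p^k$ is Pontryagin dual to
\[
\ker\Bigl(F^\times/p^k\xrightarrow{(\ord_w)}\bigoplus_w\ZZ/p^k\Bigr)=H^1(\cO_{F,S(F)},\mu_{p^k})=\ker(\psi^F\bmod p^k).
\]
By \eqref{dual}, the module $\cS_{S(F)}(\GG_{m/F})^\#/p^k$ is then the cokernel of the transpose of $\psi^F$ modulo $p^k$. This presentation has $d+r$ generators, so its $r$-th Fitting ideal is $I_d(\psi^F)$ modulo $p^k$. As $k$ is arbitrary, the equality follows.

\subsubsection{Compactness}
Consider the compact space
\[
Y:=\prod_{F\in\Omega(\cK)}{\bigcap}^r_{\Lambda_F}H^1(\cO_{F,S(F)},\ZZ_p(1)).
\]
Let $Y_L\subset Y$ consist of the families that satisfy \eqref{norm} and (ii) for subfields of $L$, and also satisfy (i).

The set $Y_L$ is non-empty. Indeed, take the unit $\varepsilon$ given by Proposition \ref{interp} for $\psi^{K_\infty}$, and lift it to a unit of the semilocal ring $\Lambda_L$. Then put $c_F:=\varepsilon\delta(\psi^F)$ if $F\subset L$, and $c_F:=0$ otherwise.

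It is also closed. For \eqref{norm} and (i) this follows from continuity. Condition (ii) says that $c_F$ is a surjection from a fixed finitely generated module $X$ to a fixed ideal $J$. By Nakayama's lemma, such maps form a finite union of cosets of $p\Hom_{\Lambda_F}(X,J)$.

Since $Y_{LL'}\subset Y_L\cap Y_{L'}$, the sets $Y_L$ have a common point. Any such point is an Euler system satisfying (i) and (ii).\qed

\section{Kolyvagin derivatives and higher Fitting ideals}\label{sec kol}

In this section $c$ is any Euler system satisfying Theorem \ref{main}(ii), and $F$, $\chi$ and $n$ are as in Theorem \ref{main}(iii). Note that $\chi\ne1$, since $S(F)$ contains a finite place. Put
\[
R:=(\Lambda_F/p^n)_\chi=(O_\chi/p^n)[\cP_F],\qquad M:=(\Cl_F/p^n)_\chi.
\]
The ring $R$ is local and self-injective.

\subsection{The formula}

Let $\cQ$ be the set of places of $K$ that split completely in $F(\mu_{p^n},(\cO_K^\times)^{1/p^n})$. For $v\in\cQ$, class field theory shows that $G_v:=\Gal(K(v)/K(1))$ is cyclic of order divisible by $p^n$. Choose a generator $\sigma_v$ and put
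\[
t_v:=\sigma_v-1,\qquad\cN_v:=\sum_{k=0}^{|G_v|-1}\sigma_v^k,\qquad\cD_v:=\sum_{k=0}^{|G_v|-1}k\sigma_v^k.
\]
Then $t_v\cD_v=|G_v|-\cN_v$, so that
\begin{equation}\label{kol}
t_v\cD_v\equiv-\cN_v\quad\text{and}\quad t_v^2\cD_v\equiv0\pmod{p^n}.
\end{equation}

For a finite set $\fn\subset\cQ$, let $F(\fn)$ be the compositum of $F$ and the $K(v)$ with $v\in\fn$. Then $S(F(\fn))=S(F)\cup\fn$ and $\Gal(F(\fn)/F)=\prod_{v\in\fn}G_v$, where $G_v$ is the inertia group at $v$. Put $\cN_\fn:=\prod_{v\in\fn}\cN_v$, $\cD_\fn:=\prod_{v\in\fn}\cD_v$ and
\[
R_\fn:=(\Lambda_{F(\fn)}/p^n)_\chi,\qquad I:=\ker(R_\fn\to R)=(t_v:v\in\fn).
\]
The ring $R_\fn$ is free over $(\ZZ/p^n)[\prod_vG_v]$. Hence the $t_v$ form an $R$-basis of $I/I^2$, and multiplication by $\cN_\fn$ identifies $R$ with $\cN_\fn R_\fn$.

The derivative class
\[
\kappa_\fn\in{\bigcap}^r_RH^1(\cO_{F,S(F)\cup\fn},\mu_{p^n})_\chi
\]
is the descent to $F$ of the $\chi$-component of $\cD_\fn c_{F(\fn)}$ modulo $p^n$ (see \cite[\S4]{sbA}). In the coordinates of Lemma \ref{cramer}(ii), one projects each coordinate of $\cD_\fn c_{F(\fn)}$ to $R_\fn$, where it lies in $\cN_\fn R_\fn$, and then identifies $\cN_\fn R_\fn$ with $R$. Thus the ideal $\im(\kappa_\fn)$ of $R$ is characterized by
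\begin{equation}\label{kappa}
\cN_\fn\cdot\im(\kappa_\fn)=\cD_\fn\cdot\im(c_{F(\fn)})R_\fn.
\end{equation}
We use nothing else about $\kappa_\fn$.

\begin{theorem}\label{fitt}
For every $i\ge0$ one has
\[
\Fitt^i_R(M)=\sum_{\fn\subset\cQ,\ |\fn|\le i}\im(\kappa_\fn).
\]
\end{theorem}

\begin{remark}
To form a Kolyvagin system, one corrects $\kappa_\fn$ by a linear combination of the classes attached to proper subsets of $\fn$, as in \cite{sbA,bss}. This change is unitriangular and does not alter the sum above. So the theorem holds for either version of the $r$-th Kolyvagin derivative.
\end{remark}

\begin{remark}\label{integral}
As in the proof given in \cite{BS}, the Fitting ideals here are taken modulo $p^n$. The ideals over $O_\chi[\cP_F]$ are also determined. The hypothesis on $\cK$ remains true when $n$ is increased, so the derivatives give the Fitting ideals of $A:=(\ZZ_p\otimes\Cl_F)_\chi$ modulo every power of $p$. One then has $\Fitt^i(A/p^n)=\sum_{k\ge0}p^{nk}\Fitt^{i+k}(A)$ over $O_\chi[\cP_F]$.
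\end{remark}

\subsection{Bordered matrices}

By the hypothesis on $\chi$, the free $\ZZ_p$-module on the finite places of $F$ above $S(F)$ has trivial $\chi$-component. The Kummer sequence therefore identifies $H^2(\cO_{F,S(F)},\mu_{p^n})_\chi$ with $M$. Fix a $d\times(d+r)$ matrix $\psi$ representing $C_{S(F)}(R)$, so that
\[
\coker\psi=M,\qquad H:=\ker\psi\subset(F^\times/p^n)_\chi.
\]

To a place $w$ of $F$ above $v\in\cQ$ we attach a column and a row. The column $a_w\in R^d$ is any lift of the class of $w$ in $M$. For the row, define an isomorphism $\ell_w:\cO_{F_w}^\times/p^n\simeq\ZZ/p^n$ by $\rec_w(y)=\sigma_v^{\ell_w(y)}$ in $G_v/p^n$, where $\rec_w$ is the local reciprocity map. Elements of $H$ are units at $w$ modulo $p^n$-th powers, so \eqref{dual} turns $\ell_w$ into a linear form $H\to R$. The row $f_w$ is any extension of this form to $R^{d+r}$.

\begin{lemma}\label{border}
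Let $\fn\subset\cQ$ have $i$ elements. Choose one place $w$ above each of them, let $a$ and $f$ be the matrices with columns $a_w$ and rows $f_w$, and put
\[
B:=\begin{pmatrix}\psi&a\\f&0\end{pmatrix},\qquad J:=I_{d-i+1}(\psi).
\]
Then $\im(\kappa_\fn)+J=I_{d+i}(B)+J$.
\end{lemma}

\begin{proof}
Put $\Sigma:=S(F)\cup\fn$. The places in $\fn$ split completely in $F$, so the third term of \eqref{gysin} has zero differential. Up to sign, the connecting map $R^\fn\to M$ sends the basis vectors to the classes of the places $w$. Taking a mapping cone, we see that $C_\Sigma(R)$ is represented by $\left(\begin{smallmatrix}\psi&a\\0&0\end{smallmatrix}\right)$. Here inflation sends $x\in H$ to $(x,0)$, and the last $i$ coordinates in degree two are the maps $\inv_v$ for $v\in\fn$.

By Lemma \ref{present}, this matrix lifts to a matrix $\Psi$ representing $C_\Sigma(R_\fn)$. The last $i$ rows of $\Psi$ have entries in $I$, so we can write them as
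\[
\Psi_v=\sum_{v'\in\fn}t_{v'}\,b_{v,v'}\qquad(v\in\fn).
\]
Expand $\delta(\Psi)$ by linearity in these rows and multiply by $\cD_\fn$. By \eqref{kol}, every term with a repeated $t_{v'}$ vanishes, and
\[
\cD_\fn\delta(\Psi)=(-1)^i\cN_\fn\sum_\rho\delta(B_\rho).
\]
Here $\rho$ runs over the permutations of $\fn$, and $B_\rho$ is the matrix over $R$ formed by $(\psi\ \,a)$ and the reductions of the rows $b_{v,\rho(v)}$. By Theorem \ref{main}(ii) and base change, the coordinates of $\delta(\Psi)$ generate $\im(c_{F(\fn)})R_\fn$. So \eqref{kappa} shows that $\im(\kappa_\fn)$ is generated by the coordinates of $\sum_\rho\delta(B_\rho)$.

To identify the rows $b_{v,v'}$, consider the connecting map
\[
\beta:H^1(C_\Sigma(R))\to H^2(C_\Sigma(I/I^2))
\]
of the sequence $0\to I/I^2\to R_\fn/I^2\to R\to0$. For $x\in H$ we compute $\inv_v\beta(x)$ in two ways. In terms of matrices, it is $\Psi_v$ applied to a lift of $(x,0)$. Locally at $v$, the Galois action on $R^\#$ is trivial, and $\beta$ is cup product with the homomorphism $g\mapsto g^{-1}-1\in I/I^2$. The invariant of such a cup product is given by the reciprocity map \cite[Ch.~XIV, \S1]{serre}. Hence
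\[
\sum_{v'\in\fn}t_{v'}\,b_{v,v'}(x,0)=\pm\sum_{g\in\cG_F}(\rec_w(gx)-1)g^{-1}=\pm t_vf_w(x)\quad\text{in }I/I^2.
\]
Thus, on $H$, the row $b_{v,v}$ agrees with $\pm f_w$, and $b_{v,v'}$ vanishes for $v'\ne v$.

Finally, consider any matrix $B'=\left(\begin{smallmatrix}\psi&a\\f'&e\end{smallmatrix}\right)$ of the same size as $B$. In a maximal minor of $B'$, the cofactor of an entry of $e$ has size $d+i-1$, with at most $i-1$ rows and $i-1$ columns outside $\psi$. By Laplace expansion it lies in $J$. So $\delta(B')$ modulo $J$ does not depend on $e$. Moreover, as $R$ is self-injective, a linear form vanishing on $H$ is a combination of the rows of $\psi$. Row operations now show that $\delta(B')$ modulo $J$ depends only on the restriction of $f'$ to $H$. Therefore $\delta(B_\rho)\equiv0$ for $\rho\ne1$, and $\delta(B_1)\equiv\pm\delta(B)$.
\end{proof}

\begin{lemma}\label{cheb}
Let $m\in M$ and $h\in H^*$. For infinitely many $v\in\cQ$ there is a place $w$ above $v$ that has class $m$ and for which $f_w|_H$ is a unit multiple of $h$.
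\end{lemma}

\begin{proof}
Put $E:=F(\mu_{p^n})$, let $\Delta$ be the prime-to-$p$ part of the abelian group $\Gal(E/K)$, and let $\omega$ be the Teichm\"uller character of $\Delta$. Let $F_M/F$ be the unramified abelian extension with group $M$. The fields
\[
E_1:=EF_M,\qquad E_2:=E(H^{1/p^n}),\qquad E_3:=E((\cO_K^\times)^{1/p^n})
\]
are Galois over $K$. We have $\Gal(E_1/E)=M$, because $\chi\ne1$ while $\Delta$ acts trivially on $\Gal(E/F)$. We have $\Gal(E_2/E)=\Hom(H,\mu_{p^n})$ by Kummer theory, because complex conjugation acts on $\mu_{p^n}$ as $-1$ and so $H^1(E/F,\mu_{p^n})=0$.

The group $\Delta$ acts on the three groups $\Gal(E_k/E)$ through the $\QQ_p$-conjugates of $\chi$, $\omega\chi^{-1}$ and $\omega$ respectively. No two of these characters are conjugate, since $\chi$ is even and non-trivial and $\omega$ is odd. So $\Gal(E_1E_2E_3/E)$ is the product of the three groups.

Let $\ell:H\to\ZZ/p^n\simeq\mu_{p^n}$ correspond to $h$ under \eqref{dual}. By Chebotarev's theorem, infinitely many primes of $E_1E_2E_3$ have Frobenius over $K$ equal to $(m,\ell,1)$. Let $v$ and $w$ lie below such a prime. Then $v\in\cQ$ and $w$ has class $m$. Also $\ell$ is induced by the $p^n$-th power residue symbol at $w$. This symbol is an isomorphism $\cO_{F_w}^\times/p^n\simeq\mu_{p^n}$, and hence is a unit multiple of $\ell_w$.
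\end{proof}

\subsection{The proof of Theorem \ref{fitt}}

We use induction on $i$. The ideal $J=I_{d-i+1}(\psi)$ is zero if $i=0$ and is $\Fitt^{i-1}_R(M)$ otherwise. By Lemma \ref{border}, it suffices to show that
\[
I_{d-i}(\psi)=J+\sum_BI_{d+i}(B),
\]
where $B$ runs over the matrices of that lemma with $|\fn|=i$. Laplace expansion along the border shows that the right hand side is contained in the left.

For the converse we may assume $i\le d$, since otherwise $J=R$. Take a minor $\mu$ of $\psi$ of size $d-i$. It omits $i$ rows and $i+r$ columns; select $i$ of the omitted columns. By Lemma \ref{cheb} we can choose $B$ so that the columns of $a$ are the standard basis vectors indexed by the omitted rows, and the rows of $f$ are unit multiples of the coordinate forms of the selected columns. Form the maximal minor of $B$ on the columns of $\mu$, the selected columns and the last $i$ columns. It is a unit multiple of $\mu$.

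This proves Theorem \ref{fitt}, and with it claim (iii) of Theorem \ref{main}.\qed

\end{document}
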